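\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{cl}{Claim}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\oB}{\overline B}
\newcommand{\hA}{\widehat A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Quasisymmetry on disconnected sets]{Quasisymmetry of quasiconformal mappings on disconnected sets and a problem of Heinonen}
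\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Broad domain, $LLC_2$ set, quasiconformal mapping, quasisymmetry, conformal modulus, comb domain.}

\begin{abstract}
Let $f$ be a quasiconformal mapping of a broad domain $D\subset\IR^n$, and let $A\subset D$. Huang, Ponnusamy, Rasila and Wang proved that weak quasisymmetry of $f|_A$ in the internal metrics implies quasisymmetry if $A$ is arcwise connected. We replace connectedness by a capacity condition of Wiener type, and we show that in the unit disk this condition is necessary as well as sufficient for the quantitative conclusion. We also show that, without an extra condition on $A$, the underlying problem of Heinonen from 1989 has a negative answer in every dimension $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

Quasisymmetry was first considered on the real line, by Beurling and Ahlfors \cite{BA}. Tukia and V\"ais\"al\"a \cite{TV} carried it over to metric spaces, together with a weak form in which only the ratio $1$ is controlled. Modulus estimates usually give the weak form, and one then wants to know when it improves itself. We study this question for the restriction of a quasiconformal mapping to a subset of its domain. The starting point is the following theorem of Heinonen, which extends \cite[Theorem 2.20]{Vai0}. The terminology is explained in Section \ref{sec-2}.

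\begin{Thm}[{\cite[Theorem 6.1]{JH}}]\label{ThmA}
Let $f:D\to D'$ be a $K$-quasiconformal mapping between bounded domains in $\IR^n$, where $D$ is $\varphi$-broad, and let $x_0\in A\subset D$. If $f(A)$ is $b$-$LLC_2$ with respect to $\delta_{D'}$ in $D'$, then $f|_A$ is weakly $H$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$. Here $H$ depends only on $n,K,b,\varphi$ and a number $c_0$ such that
\begin{equation}\label{base}
\delta_D(A)\le c_0\,d_D(x_0)\quad\text{and}\quad \delta_{D'}(f(A))\le c_0\,d_{D'}(f(x_0)).
\end{equation}
\end{Thm}

Heinonen asked whether the word ``weakly'' can be deleted here; see the discussion in \cite[Section 1]{HPRW}. Huang, Ponnusamy, Rasila and Wang showed that it can if $A$ is arcwise connected, by proving the next result.

\begin{Thm}[{\cite[Theorem 1]{HPRW}}]\label{ThmB}
Let $f:D\to D'$ be $K$-quasiconformal, where $D$ is $\varphi$-broad, and let $A\subset D$ be arcwise connected. If $f|_A$ is weakly $H$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$, then it is $\eta$-quasisymmetric in these metrics, with $\eta$ depending only on $(n,K,H,\varphi)$.
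\end{Thm}

Related results in metric spaces, under Loewner and connectivity hypotheses, were later obtained by Cheng and Yang \cite{CY}. As far as we know, Heinonen's problem has remained open for general $A$.

It turns out that what matters is capacity, and not connectedness. For $A\subset D$, put
$$\hA=\bigcup_{z\in A}\overline\IB\big(z,\tfrac1{10}d_D(z)\big).$$
For $a\in A$ and $0<r\le R$, let $W_A(a,r,R)$ be the conformal modulus of the family of all curves $\sigma$ in $D$ whose initial point $w$ satisfies
$$w\in\hA,\qquad r\le\delta_D(a,w)\le R,\qquad \diam\sigma\ge\tfrac14\delta_D(a,w).$$
One may think of $W_A$ as a Wiener sum, to which each dyadic shell about $a$ contributes the capacity of the part of $\hA$ in it. For conditions of this kind in $\IR^n$, see \cite{MS}.

\begin{defn}
Let $\omega:[1,\infty)\to[0,\infty)$ be nondecreasing and unbounded. The set $A$ is \emph{$\omega$-thick} in $D$ if
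$$W_A(a,r,R)\ge\omega(R/r)$$
whenever $a,x,y\in A$ and $0<r=\delta_D(a,x)\le R=\delta_D(a,y)$. It is \emph{thick} if this holds for some $\omega$.
\end{defn}

Thickness says nothing about the largest scale of $A$. That scale enters our estimates through a number $\kappa_A$, defined in \eqref{kappa}, which is positive for every subset of a broad domain. Our main result is as follows.

\begin{thm}\label{thm1}
Let $f:D\to D'$ be $K$-quasiconformal, where $D\subsetneq\IR^n$ is $\varphi$-broad, and let $A$ be $\omega$-thick in $D$. If $f|_A$ is weakly $H$-quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$, then it is $\eta$-quasisymmetric in these metrics, with $\eta$ depending only on the data
$$(n,K,H,\varphi,\omega,\kappa_A).$$
\end{thm}

We call $A$ \emph{$\tau$-uniformly perfect}, $0<\tau<1$, if for all $z\in A$ and $0<s<\delta_D(A)$ there is $z^*\in A$ with $\tau s\le\delta_D(z,z^*)\le s$.

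\begin{cor}\label{cor1}
Let $D\subsetneq\IR^n$ be $\varphi$-broad, and let $A\subset D$ satisfy one of the following conditions.
\begin{enumerate}
\item The union of the open balls $\IB(z,d_D(z)/10)$, $z\in A$, is connected. This holds, in particular, if $A$ is connected.
\item $A$ is compact and $\tau$-uniformly perfect.
\end{enumerate}
Then $A$ is thick, and Theorem \ref{thm1} holds with $\eta(t)=C\max\{t^\alpha,t^\beta\}$. The positive constants $C,\alpha,\beta$ depend only on $(n,K,H,\varphi)$ and, in case $(2)$, on $\tau$.
\end{cor}

Thus Theorem \ref{thm1} contains Theorem \ref{ThmB}, the case $D=\IR^n$ being classical. It also applies to discrete sets and to Cantor sets. Under Heinonen's hypotheses we obtain an estimate that is valid for every set $A$.

\begin{thm}\label{thm2}
Let $f:D\to D'$ be $K$-quasiconformal, where $D\subsetneq\IR^n$ is $\varphi$-broad. Let $x_0\in A\subset D$ satisfy \eqref{base}, and let $f(A)$ be $b$-$LLC_2$ with respect to $\delta_{D'}$ in $D'$. If $a,x,y\in A$ and $0<r=\delta_D(a,x)\le R=\delta_D(a,y)$, then
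\begin{equation}\label{main}
\frac1C\Big(\frac rR\Big)^{\beta}\le\frac{\delta_{D'}(f(a),f(x))}{\delta_{D'}(f(a),f(y))}\le C\exp\Big(-\frac1C\,W_A(a,r,R)\Big),
\end{equation}
where $\beta=\beta(n,K,\varphi)$ and $C=C(n,K,\varphi,b,c_0)$.
\end{thm}

The next statement extends \cite[Corollary 1]{HPRW}. For arcwise connected sets, the implication from (3) to (2) is due to Heinonen and N\"akki \cite[Lemma 8.3]{HN}.

\begin{cor}\label{cor2}
Let $f$, $D$ and $A$ be as in the first sentence of Theorem \ref{thm1}, and assume \eqref{base} for some $x_0\in A$. Then the following are quantitatively equivalent:
\begin{enumerate}
\item $f|_A$ is quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$;
\item $f(A)$ is $LLC_2$ with respect to $\delta_{D'}$ in $D'$;
\item $f|_A$ is weakly quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$.
\end{enumerate}
\end{cor}

In the unit disk $\IB^2$, the upper bound in \eqref{main} is optimal, apart from the constants, for every set and every triple of its points. This gives a complete description of the sets for which Theorem \ref{ThmB} holds, and of those for which Heinonen's problem has an affirmative answer.

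\begin{thm}\label{thm3}
Let $x_0\in A\subset D=\IB^2$.

\smallskip\noindent{\rm (I)} There are absolute constants $b$ and $C$ with the following property. If $a,x,y\in A$ and $0<r=|a-x|\le R=|a-y|$, then there is a conformal mapping $f:D\to D'\subset\IB^2$ such that $f(0)=0$, $d_{D'}(0)\ge1/C$, the set $f(A)$ is $b$-$LLC_2$ with respect to $\delta_{D'}$ in $D'$, and
$$\frac{\delta_{D'}(f(a),f(x))}{\delta_{D'}(f(a),f(y))}\ge\frac1C\exp\big(-C\,W_A(a,r,R)\big).$$

\noindent{\rm (II)} The following statements, in which the metrics are $\delta_D$ and $\delta_{D'}$, are equivalent.
\begin{enumerate}
\item $A$ is thick.
\item For all $K,H$ there is $\eta$ such that every $K$-quasiconformal $f:D\to D'$ which is weakly $H$-quasisymmetric on $A$ is $\eta$-quasisymmetric on $A$.
\item For all $K,b,c_0$ there is $\eta$ such that every $f$ satisfying the hypotheses of Theorem \ref{ThmA} with these constants is $\eta$-quasisymmetric on $A$.
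\end{enumerate}
\end{thm}

Finally, the answer to Heinonen's problem is negative in every dimension, even if no control of $\eta$ is required.

\begin{thm}\label{thm4}
Let $n\ge2$ and $0\in A\subset D=\IB^n$. Suppose that $A$ accumulates at $e_1$ and misses a sequence of shells $\{r_j<|z-e_1|<R_j\}$ with $R_j\to0$ and $R_j/r_j\to\infty$; for instance, $A=\{(1-2^{-j^2})e_1:j\ge0\}$. Then there is a quasiconformal mapping $f:D\to D'\subset\IB^n$ such that $f(A)$ is $LLC_2$ with respect to $\delta_{D'}$ in $D'$, and $f|_A$ is weakly quasisymmetric but not quasisymmetric in the metrics $\delta_D$ and $\delta_{D'}$.
\end{thm}

\begin{rem}
(1) Uniform perfectness alone does not suffice: in Corollary \ref{cor1}(2), ``compact'' cannot be weakened to ``closed in $D$''. See Example \ref{ex}.

(2) We do not know whether thickness is necessary in $\IB^n$ when $n\ge3$. In these dimensions our only necessary condition is the one given by Theorem \ref{thm4}.
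\end{rem}

Section \ref{sec-2} contains definitions and auxiliary estimates. Theorems \ref{thm1} and \ref{thm2} and the corollaries are proved in Section \ref{sec-3} by modulus arguments. Theorems \ref{thm3} and \ref{thm4} are proved in Section \ref{sec-4}.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
Below, $D$ and $D'$ are proper subdomains of $\IR^n$, $n\ge2$, the set $A\subset D$ has at least two points, and $f:D\to D'$ is a $K$-quasiconformal homeomorphism. Thus $f$ changes the conformal modulus $\Mod$ of a curve family by a factor of at most $K$ \cite{Vai}. Images of points and sets under $f$ are marked by primes. We write $d=d_D$ and $d'=d_{D'}$ for the distances to the boundaries, and $\IB(x,r)$ for a Euclidean ball. The letters $C$ and $c$ denote positive constants which depend only on the data of the statement at hand and may change from line to line.

If $w\in\hA$, a \emph{center} of $w$ is a point $z\in A$ with $|w-z|\le d(z)/10$. Note that then $|w-z|\le d(w)/9$.

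\subsection{Internal metric, broad domains and quasisymmetric mappings}
The internal distance $\delta(x,y)=\delta_D(x,y)$ is the infimum of the diameters of the arcs joining $x$ and $y$ in $D$, and $\delta'=\delta_{D'}$. We have $\delta(x,y)\ge|x-y|$, with equality if $|x-y|<d(x)$. The $\delta$-diameter of $A$ is $\delta(A)$. Open and closed $\delta$-balls are written $B(x,r)$ and $\oB(x,r)$, with a subscript when the domain is not $D$.

The set $A$ is \emph{$b$-$LLC_2$ with respect to $\delta_D$ in $D$} if, for all $a\in A$ and $r>0$, any two points of $A\setminus\oB(a,br)$ can be joined in $D\setminus\oB(a,r)$. From now on, $LLC_2$ always refers to the internal metric.

Let $\Mod(E,F;D)$ be the modulus of the curves joining $E$ and $F$ in $D$, and let $\varphi$ be a decreasing self-homeomorphism of $(0,\infty)$. The domain $D$ is \emph{$\varphi$-broad} if $\Mod(E,F;D)\ge\varphi(t)$ for all disjoint continua $E,F\subset D$ with $\delta(E,F)\le t\min\{\diam E,\diam F\}$. Balls are broad \cite[Lemma 2.6]{GM}.

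Let $\eta$ be a self-homeomorphism of $[0,\infty)$. The mapping $f|_A$ is \emph{$\eta$-quasisymmetric} in the metrics $\delta,\delta'$ if, for $a,x,y\in A$ and $t>0$, the inequality $\delta(a,x)\le t\delta(a,y)$ implies $\delta'(a',x')\le\eta(t)\delta'(a',y')$. It is \emph{weakly $H$-quasisymmetric} if this holds for $t=1$, with $H$ in place of $\eta(1)$.

\subsection{Moduli of families of curves}
For $z\in D$ and $u>0$, put
\begin{equation}\label{kappa}
\begin{split}
\capa_A(z,u)&=\Mod\big(\hA\cap\oB(z,u),\,D\setminus B(z,4u);\,D\big),\\
\kappa_A&=\inf_{z\in A}\capa_A\big(z,\delta(A)/100\big).
\end{split}
\end{equation}
If $\delta(A)=\infty$, we set $\kappa_A=1$.

\begin{lem}\label{lem1}
Let $G\subset\IR^n$ be a domain, $a\in G$, $h=\delta_G(a,\cdot)$, $0<r\le R$ and $0<\varepsilon\le1$. There is $C=C(n)$ such that the following hold.
\begin{enumerate}
\item If $R\ge2r$, the curves in $G$ that meet both $\{h\le r\}$ and $\{h\ge R\}$ have modulus at most $C(\log(R/r))^{1-n}$.
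\item The curves $\sigma$ in $G$ whose initial point $w$ satisfies $r\le h(w)\le R$ and $\diam\sigma\ge\varepsilon h(w)$ have modulus at most $C\varepsilon^{-n}(1+\log(R/r))$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $h$ is locally $1$-Lipschitz, and $\{h\le t\}\subset\overline\IB(a,t)$. A dyadic decomposition therefore gives $\int_{\{r\le h\le R\}}h^{-n}\le C(1+\log(R/r))$. For (1), use the density $1/(h\log(R/r))$ on $\{r\le h\le R\}$. For (2), use $3/(\varepsilon h)$ on $\{r/2\le h\le2R\}$. This is admissible, since $h(w)/2\le h\le3h(w)/2$ on the initial subcurve of length $\varepsilon h(w)/2$.
\end{proof}

\subsection{Local distortion}
We use two known results. In the second, $k_D$ is the quasihyperbolic metric.

\begin{Thm}[{\cite[Theorem 2.4]{Vai81}}]\label{ThmC}
For each $z\in D$, the mapping $f$ is $\eta_0$-quasisymmetric in the Euclidean metric on $\overline\IB(z,d(z)/2)$, where $\eta_0$ depends only on $n$ and $K$.
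\end{Thm}

\begin{Thm}[{\cite[Theorem 3]{GO}}]\label{ThmD}
There is $\mu=\mu(n,K)\ge1$ such that $k_{D'}(z',w')\le\mu\max\{k_D(z,w),k_D(z,w)^{1/\mu}\}$ for all $z,w\in D$.
\end{Thm}

Theorem \ref{ThmC} implies that
\begin{equation}\label{loc}
\delta'(z',w')\le C\delta'(z',p')\quad\text{if } |z-w|\le\tfrac12d(z)\text{ and }\delta(z,p)\ge\tfrac12|z-w|.
\end{equation}
Indeed, every arc from $z$ to $p$ contains a point $q$ with $|z-q|=|z-w|/2$, and $\diam f([z,w])\le2\eta_0(2)|z'-q'|$. Theorem \ref{ThmD}, applied to $f$ and to $f^{-1}$, gives
\begin{equation}\label{loc2}
\begin{aligned}
d'(w')&\ge c\,d'(z')&&\text{if }|z-w|\le d(z)/2,\\
\delta'(z',p')&\ge c\,d'(z')&&\text{if }\delta(z,p)\ge d(z)/6.
\end{aligned}
\end{equation}

\section{Thick sets and quasisymmetry}\label{sec-3}

Throughout this section $D$ is $\varphi$-broad. For $a\in D$ and $s>0$, let
$$\lambda(a,s)=\inf\{\delta'(a',p'):\ p\in D,\ \delta(a,p)\ge s\}\in(0,\infty].$$
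We say that $f$ is \emph{$M$-balanced} on a set $X\subset D$ if
\begin{equation}\label{bal}
\delta'(a',y')\le M\lambda\big(a,\tfrac12\delta(a,y)\big)\quad\text{for all distinct }a,y\in X.
\end{equation}
This is a form of weak quasisymmetry in which the third point ranges over all of $D$. By \eqref{loc}, inequality \eqref{bal} always holds, with $M=M(n,K)$, when $\delta(a,y)\le d(a)/2$. We shall see that \eqref{bal} implies \eqref{main}, and that it follows from the hypotheses of either theorem.

Part (a) of the first lemma is the standard modulus argument for weak quasisymmetry; compare \cite{Vai0,JH}. Part (b) adds the comparison principle of Martio, Rickman and V\"ais\"al\"a \cite{MRV}.

\begin{lem}\label{lem2}
Let $a\in D$, $s>0$, $T\ge1$ and $\kappa>0$. Suppose that $F\subset D$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $F$ is a continuum that meets $\oB(a,Ts)$, and $\diam F\ge s/T$;
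\item[(b)] $F\subset\oB(a,Ts)$, and the curves in $D$ that start in $F$ and have diameter at least $s/T$ form a family $\Gamma$ with $\Mod\Gamma\ge\kappa$.
\end{enumerate}
Then $\delta'(a',F')\le C\lambda(a,s)$, where $C$ depends only on $n,K,\varphi,T$ and, in case {\rm (b)}, on $\kappa$.
\end{lem}

\begin{proof}
Put $\lambda=\lambda(a,s)$. We may assume that $\delta'(a',F')\ge4\lambda$. Choose an arc $E$ from $a$ to a point $p$ with $\delta(a,p)\ge s$ such that $\diam E'<2\lambda$. Then $\diam E\ge s$ and $E\cap F=\emptyset$. By Lemma \ref{lem1}(1),
$$\Mod(E,F;D)\le KC\Big(\log\frac{\delta'(a',F')}{2\lambda}\Big)^{1-n},$$
so it suffices to bound the left side from below. In case (a) it is at least $\varphi(T^2)$.

In case (b), let $\rho$ be admissible for the curves joining $E$ and $F$. If $2\rho$ is admissible for $\Gamma$, then $\int\rho^n\ge2^{-n}\kappa$. Otherwise some rectifiable $\sigma\in\Gamma$ has $\int_\sigma\rho<1/2$. Then $\sigma$ misses $E$, and $2\rho$ is admissible for the curves joining $E$ and $\sigma$. Hence $\int\rho^n\ge2^{-n}\varphi(T^2)$.
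\end{proof}

\begin{lem}\label{lem3}
Suppose that $f$ is $M$-balanced on $A$. Then the following hold, with $\beta=\beta(n,K,\varphi)$ and with $C,b$ depending only on $(n,K,\varphi,M)$.
\begin{enumerate}
\item For $a,y\in\hA$ and $p\in D\setminus\{a\}$,
$$\delta'(a',y')\le C\max\Big\{1,\frac{\delta(a,y)}{\delta(a,p)}\Big\}^{\beta}\delta'(a',p').$$
\item The estimate \eqref{main} holds.
\item $A'$ is $b$-$LLC_2$ in $D'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a,y\in D$ and $0<s\le\delta(a,y)/4$. Take an arc from $a$ to $y$, and let $F$ be its part after the last point at $\delta$-distance $2s$ from $a$. Lemma \ref{lem2}(a) gives
$$\lambda(a,2s)\le\delta'(a',F')\le C_1\lambda(a,s),\qquad C_1=C_1(n,K,\varphi)\ge2.$$
By iteration, the inequality in (1) holds with $\beta=\log_2C_1$ for $a,y$ in any set on which $f$ is balanced. It remains to show that $f$ is balanced on $\hA$.

Let $u,w\in\hA$, $s=\delta(u,w)$ and $\delta(u,p)\ge s/2$. We may assume that $s>d(u)/2$. Let $a$ and $z$ be centers of $u$ and $w$. Since $d(u)\le2s$ and $d(w)\le3s$, we have $|u-a|\le2s/9$ and $|w-z|\le s/3$. Hence
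$$4s/9\le\delta(a,z)\le2s\quad\text{and}\quad\delta(a,p)\ge s/4.$$
By \eqref{loc}, $\delta'(u',a')\le C\delta'(u',p')$ and $\delta'(z',w')\le C\delta'(z',a')$. By (1) for the points $a,z\in A$,
$$\delta'(a',z')\le C\delta'(a',p')\le C\big(\delta'(a',u')+\delta'(u',p')\big).$$
Together these inequalities give $\delta'(u',w')\le C\delta'(u',p')$.

(2) The lower bound in \eqref{main} is (1) with $p=x$. For the upper bound, put $r'=\delta'(a',x')$ and $R'=\delta'(a',y')$. Let $\sigma$ be a curve of the family defining $W_A(a,r,R)$, with initial point $w$. It contains a point $p$ with $\delta(w,p)\ge\delta(a,w)/8$. Three applications of (1) give
$$r'/C\le\delta'(a',w')\le CR'\quad\text{and}\quad\delta'(w',a')\le C\delta'(w',p')\le C\diam\sigma'.$$
Also $r'\le CR'$. Lemma \ref{lem1}(2) in $D'$ now yields
$$W_A(a,r,R)\le C\big(1+\log(CR'/r')\big),$$
which is the upper bound.

(3) Let $a,x,y\in A$ with $x',y'\notin\oB_{D'}(a',br)$, and put $s=\min\{\delta(a,x),\delta(a,y)\}$. Follow arcs from $x$ and from $y$ to $a$ until they first meet $\oB(a,s/2)$. This gives arcs $E$ and $F$ of diameter at least $s/2$ with $\delta(E,F)\le s$. Either they intersect, or $\Mod(E,F;D)\ge\varphi(2)$. In view of Lemma \ref{lem1}(1), in both cases $x$ and $y$ can be joined by a curve $\gamma$ in $D\setminus B(a,\varepsilon s)$, where $\varepsilon=\varepsilon(n,\varphi)<1/4$. By (1), $br<C\varepsilon^{-\beta}\delta'(a',p')$ for each $p\in\gamma$. So $b=C\varepsilon^{-\beta}$ works.
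\end{proof}

\begin{lem}\label{lem4}
Under the hypotheses of Theorem \ref{thm2}, $f$ is $M$-balanced on $A$ with $M=M(n,K,\varphi,b,c_0)$.
\end{lem}

\begin{proof}
Let $a,y\in A$ with $s=\delta(a,y)>d(a)/2$. Put $L=\delta'(a',y')$ and $d_0=d(x_0)$. By \eqref{base}, $s\le c_0d_0$ and $L\le c_0d'(x_0')$. It suffices to find a continuum $F$ as in Lemma \ref{lem2}(a), with $s/2$ in place of $s$ and $T=T(c_0)$, such that $\delta'(a',F')\ge cL$.

\smallskip\noindent\emph{Case 1: $s\ge d_0/8$.} Let $F$ be a radial segment across the ring $d_0/4\le|w-x_0|\le d_0/2$ that points away from $a$. Then $\diam F\ge s/(4c_0)$ and $\delta(a,F)\le8(c_0+1)s$. For $w\in F$ we have $|w-a|\ge d_0/4\ge d(w)/6$. Hence \eqref{loc2} gives $\delta'(a',w')\ge c\,d'(x_0')\ge cL$.

\smallskip\noindent\emph{Case 2: $s<d_0/8$.} Now $d(a)<d_0/4$, so $|a-x_0|>3d_0/4$. By \eqref{loc2}, $\delta'(a',x_0')\ge c_1L$, where we may take $c_1\le1$. The $LLC_2$ property gives an arc $F'$ from $y'$ to $x_0'$ with $\delta'(a',F')\ge c_1L/(2b)$. Its preimage $F$ contains $y$, and $\diam F\ge3d_0/4-s\ge s$.
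\end{proof}

\begin{lem}\label{lem5}
Under the hypotheses of Theorem \ref{thm1}, and provided that $\kappa_A>0$, $f$ is $M$-balanced on $A$ with $M=M(n,K,H,\varphi,\omega,\kappa_A)$.
\end{lem}

\begin{proof}
Again let $a,y\in A$ with $s=\delta(a,y)>d(a)/2$, and put $L=\delta'(a',y')$. This time we look for a set $F$ as in Lemma \ref{lem2}(b), with $s/2$ in place of $s$, such that $\delta'(a',F')\ge cL$.

Suppose that $w\in\hA$ has center $z$ and that $\delta(a,w)\ge0.9s$. Then $d(w)\le2s+\delta(a,w)\le3.3\,\delta(a,w)$. This and \eqref{loc}, applied at $w$, give
\begin{equation}\label{cen}
|w-z|\le\tfrac25\delta(a,w)\quad\text{and}\quad\delta'(a',z')\le C\delta'(a',w').
\end{equation}
By Lemma \ref{lem1}(2), $W_A(a,t,4t)\le C_0=C_0(n)$ for all $t>0$. Fix $T\ge1$ with $\omega(T)\ge2C_0+1$.

\smallskip\noindent\emph{Case 1: some $z\in A$ has $\delta(a,z)\ge Ts$.} Let $R_1$ be the infimum of $\delta(a,z)$ over all such $z$, and choose $y_1\in A$ with $R_1\le\delta(a,y_1)\le2R_1$. By \eqref{cen}, no $w\in\hA$ satisfies $2Ts\le\delta(a,w)\le R_1/2$. Thickness, applied to $a,y,y_1$, and the subadditivity of the modulus give
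$$\omega(T)\le W_A(a,s,2s)+W_A(a,2s,2Ts)+W_A(a,R_1/2,2R_1).$$
Hence $W_A(a,2s,2Ts)\ge1$. So the set
$$F=\{w\in\hA:\ 2s\le\delta(a,w)\le2Ts\}$$
satisfies the condition of Lemma \ref{lem2}(b) with $\kappa=1$. If $w\in F$ has center $z$, then $\delta(a,z)\ge s$ by \eqref{cen}. Thus $L\le H\delta'(a',z')\le C\delta'(a',w')$.

\smallskip\noindent\emph{Case 2: $A\subset B(a,Ts)$.} Then $\Delta=\delta(A)$ lies in $[s,2Ts]$. Choose $y_1\in A$ with $\delta(a,y_1)\ge\max\{s,\Delta/3\}$, and let $F=\hA\cap\oB(y_1,\Delta/100)$. This set satisfies the condition of Lemma \ref{lem2}(b) with $\kappa=\kappa_A$. Let $w\in F$ have center $z$. Then $\delta(a,w)\ge0.9s$ and $\delta(w,y_1)\le\delta(a,w)/5$, so \eqref{cen} gives
$$\delta(z,y_1)\le\tfrac35\delta(a,w)\le\delta(z,a).$$
Therefore $\delta'(z',y_1')\le H\delta'(z',a')$, and
$$L\le H\delta'(a',y_1')\le H(H+1)\delta'(a',z')\le C\delta'(a',w').\qedhere$$
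\end{proof}

The last lemma supplies thick sets. For closed subsets of $\IR^n$, the connection between uniform perfectness and capacity density is due to J\"arvi and Vuorinen \cite{JV}. We give a direct argument for broad domains.

\begin{lem}\label{lem6}
For every $A\subset D$ we have $\kappa_A>0$. If $A$ satisfies $(1)$ or $(2)$ of Corollary \ref{cor1}, then $\kappa_A\ge c$, and $A$ is $\omega$-thick with $\omega(t)=\max\{0,c\log t-C\}$. Here $c$ and $C$ depend only on $n,\varphi$ and, in case $(2)$, on $\tau$.
\end{lem}

\begin{proof}
Let $z\in D$ and $0<u\le\delta(A)/10$. Some point of $A$ is at $\delta$-distance more than $9u/2$ from $z$. Hence there is an arc $F_0\subset D\setminus B(z,4u)$ that meets $\oB(z,4u)$ and has diameter at least $u/2$. For every continuum $E\subset\oB(z,u)$,
\begin{equation}\label{EF}
\Mod(E,F_0;D)\ge\varphi\big(5u/\min\{\diam E,u/2\}\big).
\end{equation}

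Take for $E$ an arc of diameter $u$ that starts at $z$. Every curve from $E$ to $F_0$ has length at least $3u$ in $\oB(z,4u)$, so this ball has volume at least $\varphi(10)(3u)^n$. Consequently, if $\delta(A)<\infty$, then $A$ is totally bounded in $\delta$. In that case take $u=\delta(A)/100$, cover $A$ by finitely many balls $B(z_i,u/2)$ with $z_i\in A$, and fix segments $E_i\subset\hA\cap B(z_i,u/2)$. For each $z\in A$, \eqref{EF} applies to one of the $E_i$. Hence $\kappa_A>0$.

In case (1), let $X$ be the connected open set in that condition, and put $\tau=1/3$. In case (2), let $X=A$.

\begin{cl}\label{cl1}
$\capa_A(z,u)\ge c$ for all $z\in X$ and $0<u\le\delta(A)/10$.
\end{cl}

In case (1), $X\cap\oB(z,u)$ contains an arc of diameter $u$, and \eqref{EF} applies.

In case (2), let $\rho$ be admissible for the curves joining $F_0$ and $\hA\cap\oB(z,u)$, and let $\int_D\rho^n<e<\infty$. Put $s_j=2^{-j-2}u$. By Lemma \ref{lem1}(1), we can fix $\Lambda=\Lambda(n,\varphi)\ge4$ so that the curves crossing any ring $B(\cdot,\Lambda s)\setminus\oB(\cdot,2s)$ have modulus at most $\varphi(34)/2$. Fix an integer $N$ with $2^{1-N}\Lambda\le\tau$.

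We choose points $z_j\in A$, starting with $z_0=z$. If $N$ divides $j$, take $z^*\in A$ with $\tau s_j\le\delta(z_j,z^*)\le s_j$. The balls of radius $\Lambda s_{j+N}$ about $z_j$ and $z^*$ are disjoint and lie in $B(z_j,\Lambda s_j)$. Let $z_{j+1}=\dots=z_{j+N}$ be the center of the one on which $\rho^n$ has the smaller integral. The balls $B(z_j,\Lambda s_j)$ are then nested, and
$$\int_{B(z_j,\Lambda s_j)}\rho^n\le e_j:=2^{-\lfloor j/N\rfloor}e,\qquad\oB(z_j,s_j)\subset\oB(z,u).$$

Next we enlarge $F_0$ step by step. Suppose that $F_j\supset F_0$ is path connected and meets $\oB(z_j,16s_j)$, as is true for $j=0$. It contains a curve $F$ of diameter $s_j$ that starts in this ball. Let $E$ be an arc of diameter $s_{j+1}$ that starts at $z_{j+1}$. If $E$ meets $F$, put $F_{j+1}=F_j$. Otherwise, since $\delta(E,F)\le34s_{j+1}$, the curves joining $E$ and $F$ within $B(z_j,\Lambda s_j)$ have modulus at least $\varphi(34)/2$. So one of them, $\gamma_j$, is rectifiable and has $\int_{\gamma_j}\rho\le Ce_j^{1/n}$. Put $F_{j+1}=F_j\cup\gamma_j$. In both cases $F_{j+1}$ meets $\oB(z_{j+1},s_{j+1})$.

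Since $A$ is compact, $\oB(z_j,s_j)\subset\hA$ for large $j$. Thus pieces of the curves $\gamma_j$ join $F_0$ to $\hA\cap\oB(z,u)$, and $1\le C\sum_je_j^{1/n}\le Ce^{1/n}$. The claim follows.

\smallskip
Claim \ref{cl1} gives $\kappa_A\ge c$. Now let $a\in A$ and $0<r\le R\le\delta(A)$. For each $s=(\tau/3)^jR$ with $j\ge1$ and $\tau s\ge2r$, choose $z\in X$ with $\tau s\le\delta(a,z)\le s$, and put $u=\delta(a,z)/10$. Stop the curves defining $\capa_A(z,u)$ when they first leave $B(z,4u)$. The stopped curves have modulus at least $c$, belong to the family defining $W_A(a,r,R)$, and lie in the shell $0.6\tau s\le\delta(a,\cdot)\le1.4s$. These shells are disjoint, so the moduli add up. Hence $W_A(a,r,R)\ge c\log(R/r)-C$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm1} and \ref{thm2} and of the corollaries}
Theorem \ref{thm2} follows from Lemmas \ref{lem4} and \ref{lem3}(2).

In the situation of Theorem \ref{thm1}, Lemmas \ref{lem6}, \ref{lem5} and \ref{lem3}(2) give \eqref{main}. So for distinct $a,x,y\in A$ and $t=\delta(a,x)/\delta(a,y)$,
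$$\frac{\delta'(a',x')}{\delta'(a',y')}\le\begin{cases}C\exp(-\omega(1/t)/C)&\text{if }t\le1,\\ Ct^\beta&\text{if }t>1.\end{cases}$$
The right side is nondecreasing in $t$ and tends to $0$ as $t\to0$, so it is majorized by a homeomorphism $\eta$. This proves Theorem \ref{thm1}. Inserting the function $\omega$ of Lemma \ref{lem6} gives Corollary \ref{cor1}.

In Corollary \ref{cor2}, (1) trivially implies (3), and (3) implies (1) by Theorem \ref{thm1}. Moreover, (2) implies (3) by Theorem \ref{thm2}, and (3) implies (2) by Lemmas \ref{lem5} and \ref{lem3}(3).\qed

\section{The necessity of thickness}\label{sec-4}

In this section a prime on a holomorphic function denotes its derivative. Let
$$S=\{s+i\theta:|\theta|<\pi/2\},\qquad\psi(w)=\tanh(w/2),$$
so that $\psi$ maps $S$ conformally onto $\IB^2$. For $w=s+i\theta\in S$, put
$$h(w)=\pi/2-|\theta|,\qquad I(w)=[s-2h(w),\,s+2h(w)].$$
Writing $\asymp$ for equality up to absolute factors, we have
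\begin{equation}\label{psi}
\begin{gathered}
|\psi'(w)|=\frac1{\cosh s+\cos\theta}\asymp e^{-|s|},\qquad1-|\psi(w)|\asymp e^{-|s|}h(w),\\
e^{-s}\le|1-\psi(w)|\le2e^{-s}\quad\text{if }s\ge0.
\end{gathered}
\end{equation}
We regard $\IB^n$ as obtained by rotating $\IB^2$ about the real axis.

\begin{lem}\label{lem7}
Let $\Omega\subset S$ be a domain that is symmetric in $\IR$, contains $\IR$, and contains the segment $[w,\re w]$ for each $w\in\Omega$. Let $G\subset\IB^n$ be obtained by rotating $\psi(\Omega)$. If $P\subset G$ and $1-|p|\le c_1d_G(p)$ for all $p\in P$, then $P$ is $b$-$LLC_2$ in $G$ with $b=b(c_1)$.
\end{lem}

\begin{proof}
Join each $x=\psi(w)\in G$ to $0$, in its own meridian plane, by the image $\gamma_x$ of $[w,\re w]\cup[\re w,0]$. By \eqref{psi}, the part of $\gamma_x$ between $x$ and any $q\in\gamma_x$ has length at most $C(1-|q|)$.

Let $a\in P$ and $r>0$. If $r\le d_G(a)/2$, then $\oB_G(a,r)$ is a closed Euclidean ball in $G$, and it does not separate $G$. Otherwise $1-|a|\le2c_1r$. If now $\gamma_x$ meets $\oB_G(a,r)$ at a point $q$, then $1-|q|\le(2c_1+1)r$, and so $\delta_G(a,x)\le br$ with $b=1+C(2c_1+1)$. Thus any two points $x,y\notin\oB_G(a,br)$ are joined by $\gamma_x\cup\gamma_y$ outside $\oB_G(a,r)$.
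\end{proof}

The mappings in the next lemma are a variant of the classical comb mappings of Akhiezer--Levin and Marchenko--Ostrovskii; see the survey \cite{EY}. We use the Koebe theorems \cite{Pom} and basic planar potential theory \cite{Ran} freely.

\begin{lem}\label{lem8}
Let $E\subset\IR$ be a finite union of nondegenerate closed intervals with bounded complement. There are a conformal mapping $\Phi$ of $S$ into $S$ and a continuous nondecreasing function $v$ on $\IR$, locally constant off $E$, such that the following hold for $w=s+i\theta\in S$, with an absolute constant $C$.
\begin{enumerate}
\item $\Phi(0)=0$, $\Phi(\bar w)=\overline{\Phi(w)}$, $|\im\Phi(w)|\le|\theta|$ and $\re\Phi'(w)>0$.
\item $|\re\Phi(w)-v(s)|\le C$ and $v(s+1)-v(s)\le C$.
\item If $I(w)\subset E$, then for all $\xi\in I(w)$,
$$h(\Phi(w))+|v(\xi)-\re\Phi(w)|\le Ch(w)|\Phi'(w)|.$$
\end{enumerate}
\end{lem}

\begin{proof}
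Let $\Sigma=\{0<\im w<\pi\}$. Let $U$ be the bounded continuous function on $\overline\Sigma$ that equals $0$ on $\partial\Sigma$, equals $\pi/2$ on $E+i\pi/2$, and is harmonic elsewhere. It is superharmonic in $\Sigma$, and $0\le U\le\theta$ for $0\le\theta\le\pi/2$. The Green function of $\Sigma$ with pole $i\pi/2$ is $\artanh(\sin\theta/\cosh s)$. By the Riesz decomposition,
$$U(s+i\theta)=\int\artanh\frac{\sin\theta}{\cosh(s-\xi)}\,d\mu(\xi)$$
for a positive measure $\mu$ on $E$. Since $U\le\pi/2$, this measure has no atoms, and $\mu([s,s+1])\le C$ for all $s$.

The function $g(w)=\int_0^w\sech\zeta\,d\zeta$ is holomorphic in $S$, and
$$g(w)=\arctan\frac{\sinh s}{\cos\theta}+i\artanh\frac{\sin\theta}{\cosh s},\qquad\re g'(w)=\frac{\cosh s\cos\theta}{\sinh^2s+\cos^2\theta}>0.$$
Define
$$\Phi(w)=\int\big(g(w-\xi)-g(-\xi)\big)d\mu(\xi),\qquad v(s)=\int\Big(\frac\pi2\sgn(s-\xi)-g(-\xi)\Big)d\mu(\xi).$$
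Then $\im\Phi=U$ for $\theta\ge0$, and (1) follows. As $S$ is convex and $\re\Phi'>0$, the function $\Phi$ is univalent. We have $v(s_2)-v(s_1)=\pi\mu([s_1,s_2])$ and $|\re g(w)-\frac\pi2\sgn s|\le2e^{-|s|}$. This gives (2), and it shows that $\re\Phi(s+i\theta)\to v(s)$ as $\theta\to\pi/2$.

For (3) we may assume that $\theta\ge0$. Put $h=h(w)$ and $w_0=s+i\pi/2$. By reflection, $\Phi$ extends holomorphically to $\IB(w_0,2h)$, with $\Phi(w_0)=v(s)+i\pi/2$. The extension again has $\re\Phi'>0$, so it is univalent. Koebe's distortion theorem gives $|\Phi(w)-\Phi(w_0)|\le Ch|\Phi'(w)|$. Moreover, $\re g'(w-\xi)\ge c/h$ for $\xi\in I(w)$, whence $\mu(I(w))\le Ch|\Phi'(w)|$. These two estimates give (3).
\end{proof}

\begin{rem}\label{rem2}
For these mappings, (1) gives $0<\Phi'\le1$ on $\IR$, and (2) gives $|\re\Phi(s+i\theta)-\Phi(s)|\le C$. By (3), $\Phi'(s)\ge c$ whenever $[s-\pi,s+\pi]\subset E$, so $\Phi(s)\to\pm\infty$ as $s\to\pm\infty$.

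These facts and (1) imply that, for each $t\in\IR$, the line $\re w=t$ meets $\Phi(S)$ in a single segment $V_t\ni t$, and that $\Phi^{-1}(V_t)$ joins the two sides of $S$. Indeed, parametrize a component of the intersection by its height. Along its preimage $s$ is bounded, and $\theta$ has derivative $\re(1/\Phi')>0$. The preimage leaves every compact subset of $S$ at both ends, so $\theta$ runs from $-\pi/2$ to $\pi/2$. In particular the preimage crosses $\IR$, so the component contains $t$.
\end{rem}

\subsection{The proof of Theorem \ref{thm3}}
We begin with (I), where all constants are absolute. After a rotation, $0\le a<1$. Put
$$W=W_A(a,r,R),\quad p=a-R/4,\quad q=a-r/4,\quad A^*=A\cup\{0,q\},$$
$$r_1=\max\{r,1-a\},\qquad J=\{s:\ \log(1/R)+10<s<\log(1/r_1)-10\}.$$
The interval $J$ may be empty. For $z\in\IB^2$, write $w_z=\psi^{-1}(z)$ and $I_z=I(w_z)$. Given a finite set $Z$ with $\{0,q\}\subset Z\subset A^*$, let $\Phi$ and $v$ be given by Lemma \ref{lem8} for
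$$E=(\IR\setminus J)\cup\bigcup_{z\in Z}I_z.$$

\begin{cl}\label{cl2}
$\int_J\Phi'(s)\,ds\le C(1+W)$.
\end{cl}

Let $Z_1$ be the set of $z\in Z\cap A$ for which $I_z$ meets $J$, and let $|\cdot|$ denote the length of a subset of $\IR$. By Lemma \ref{lem8}(2),
$$\int_J\Phi'\le C+|v(J)|\le C+\Big|\bigcup_{z\in Z_1}v(I_z)\Big|.$$
For $z\in Z_1$, let $Q_z=\overline\IB(z,d(z)/10)\subset\hA$. By Koebe's theorem, $\Phi(\psi^{-1}(Q_z))$ contains the disk with center $\Phi(w_z)$ and radius $c\,h(w_z)|\Phi'(w_z)|$. Let $P_z$ be the projection of this disk on $\IR$, and let $P$ be the union of the $P_z$. By Lemma \ref{lem8}(3), $v(I_z)$ lies in the interval concentric with $P_z$ and $C$ times as long. Vitali's covering lemma now gives $\int_J\Phi'\le C(1+|P|)$. So it suffices to prove that $|P|\le\pi W$.

Let $t\in P$. The curve $\psi(\Phi^{-1}(V_t))$ passes through a point $\zeta\in Q_z$ for some $z\in Z_1$. Since $\re w_z$ is within distance $\pi$ of $J$, \eqref{psi} gives $100r_1\le|1-\zeta|\le R/100$. Hence
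$$r\le|a-\zeta|\le2|1-\zeta|\le R.$$
By Remark \ref{rem2}, the curve joins the upper and lower unit semicircles. One of these is at distance $|1-\zeta|$ from $\zeta$. Thus the curve has a subcurve that starts at $\zeta$ and belongs to the family defining $W$. The images of these subcurves under $\Phi\circ\psi^{-1}$ are vertical segments of length less than $\pi$, one over each $t\in P$. Their modulus is at least $|P|/\pi$, and the claim follows.

\smallskip
Now let $Z$ run through an increasing sequence of finite sets whose union is dense in $A^*$. A subsequence of the corresponding mappings converges locally uniformly, and from now on $\Phi$ denotes the limit. Since $0\in Z$, we have $\Phi'(0)\ge c$. Therefore Lemma \ref{lem8}(1), Remark \ref{rem2} and Claim \ref{cl2} remain valid for $\Phi$. Also
$$h(\Phi(w_z))\le Ch(w_z)|\Phi'(w_z)|\quad\text{for all }z\in A^*.$$
Put $f=\psi\circ\Phi\circ\psi^{-1}$ and $D'=f(\IB^2)$. By \eqref{psi} and Koebe's theorem, the last inequality gives
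\begin{equation}\label{deep}
1-|f(z)|\le C(1-|z|)|f'(z)|\le C\,d_{D'}(f(z)),\qquad z\in A^*.
\end{equation}
In particular, $d_{D'}(0)\ge c$. By Remark \ref{rem2} and Lemma \ref{lem7}, $f(A^*)$ is $b$-$LLC_2$ in $D'$, and hence so is $f(A)$.

By Lemma \ref{lem4} with base point $0$, $f$ is balanced on $A^*$. It is also real and increasing on $(-1,1)$. So Lemma \ref{lem3}(1) gives
$$\delta_{D'}(a',y')\le C(a'-p')\quad\text{and}\quad a'-q'\le C\delta_{D'}(a',x').$$
It remains to prove that
\begin{equation}\label{int}
\log\frac{a'-p'}{a'-q'}=\int_p^q\frac{f'(\xi)}{a'-f(\xi)}\,d\xi\le C(1+W).
\end{equation}

Where $a-\xi\le(1-a)/2$, Koebe's theorem bounds the integrand by $C/(a-\xi)$. This part of the integral is thus at most $C\log^+(\min\{R,2(1-a)\}/r)$. On the other hand, the semicircles centered at $a$ show that
$$W\ge\frac1\pi\log^+\frac{\min\{R,(1-a)/10\}}r.$$
So this part is at most $C(1+W)$.

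Where $a-\xi\ge(1-a)/2$, Koebe's theorem and \eqref{deep} give $a'-f(\xi)\ge c\,d_{D'}(a')\ge c(1-a')$. Hence $1-f(\xi)\le C(a'-f(\xi))$, and the integrand is at most
$$\frac{Cf'(\xi)}{1-f(\xi)}\le C\frac d{d\xi}\log\frac{1+f(\xi)}{1-f(\xi)}=C\frac d{d\xi}\Phi\big(\psi^{-1}(\xi)\big).$$
For these $\xi$ we have $r_1/4\le1-\xi\le R$ and $\xi\ge-1/2$. Therefore $\psi^{-1}(\xi)$ lies between $\log(1/(2R))$ and $\log(8/r_1)$, a range whose part outside $J$ has bounded length. Since $\Phi'\le1$ on $\IR$, Claim \ref{cl2} bounds this part of the integral by $C(1+W)$. This proves \eqref{int}, and with it (I).

\smallskip
In (II), statement (1) implies (2) by Theorem \ref{thm1}, and (2) implies (3) by Theorem \ref{thm2}. Assume (3). By Koebe's theorem, the mappings in (I) satisfy $d_{D'}(f(x_0))\ge c(1-|x_0|)^2$. So they satisfy the hypotheses of Theorem \ref{ThmA} with constants independent of $a,x,y$, and they are all $\eta$-quasisymmetric on $A$ with the same $\eta$. By (I),
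$$W_A(a,r,R)\ge\frac1C\log\frac1{C\eta(r/R)}.$$
Hence $A$ is thick.\qed

\subsection{The proof of Theorem \ref{thm4}}
Every $z\in\IB^n$ is a rotation of a point $\psi(s+i\theta)$ with $\theta\ge0$, and we write $s=s(z)$. Let $P$ be the closure of
$$(-\infty,1]\cup\bigcup_{z\in A}[s(z)-1,s(z)+1].$$
Define
$$\varepsilon(s)=e^{-\dist(s,P)},\qquad\sigma(s)=\int_0^s\varepsilon,\qquad\Phi(s+i\theta)=\sigma(s)+i\varepsilon(s)\theta.$$
Since $A$ accumulates at $e_1$, $\sigma$ is a homeomorphism of $\IR$. Let $f:\IB^n\to D'$ be obtained by rotating $\psi\circ\Phi\circ\psi^{-1}$ about the real axis. It is a locally bilipschitz homeomorphism.

In the coordinates $(s,\theta,\phi)$, $\phi\in\mathbb S^{n-2}$, the Euclidean metric is conformal to $ds^2+d\theta^2+\sin^2\theta\,d\phi^2$. In orthonormal frames for the latter metric, the differential of $f$ is almost everywhere
$$\varepsilon\begin{pmatrix}1&0\\ \theta\,\frac{d}{ds}\log\varepsilon&1\end{pmatrix}\oplus\frac{\sin\varepsilon\theta}{\sin\theta}\,I_{n-2}.$$
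Here $|\frac d{ds}\log\varepsilon|\le1$ and $\sin\varepsilon\theta\asymp\varepsilon\sin\theta$. So $f$ is $K(n)$-quasiconformal.

For $z\in A$, the mapping $\Phi$ is a real translation on $\{|s-s(z)|\le1\}$. Hence $1-|z'|\le C\,d_{D'}(z')$, by \eqref{psi} and Koebe's theorem. By Lemma \ref{lem7}, $A'$ is $LLC_2$ in $D'$. By Theorem \ref{thm2}, $f|_A$ is weakly quasisymmetric.

The hypothesis on $A$ and \eqref{psi} show that $\IR\setminus P$ has components $(\alpha_j,\beta_j)$ with $\alpha_j\to\infty$ and $\beta_j-\alpha_j\to\infty$. Note that $\sigma(\beta_j)-\sigma(\alpha_j)\le2$. Choose $y_j,x_j,a_j\in A$ with
$$|s(y_j)-\alpha_j|\le2,\qquad|s(x_j)-\beta_j|\le2,\qquad\sigma(s(a_j))\ge\sigma(s(x_j))+2.$$
Then also $s(a_j)\ge s(x_j)+2$. For large $j$, \eqref{psi} gives
$$\frac{|a_j-x_j|}{|a_j-y_j|}\le8e^{s(y_j)-s(x_j)}\to0,\qquad\delta_{D'}(a_j',x_j')\ge\tfrac12e^{-\sigma(s(x_j))}.$$
Joining $a_j'$ and $y_j'$ through the axis, as in Lemma \ref{lem7}, we get
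$$\delta_{D'}(a_j',y_j')\le Ce^{-\sigma(s(y_j))}\le Ce^6e^{-\sigma(s(x_j))}.$$
So $\delta_{D'}(a_j',x_j')/\delta_{D'}(a_j',y_j')$ does not tend to $0$, and $f|_A$ is not quasisymmetric.\qed

\begin{exam}\label{ex}
Let $(\zeta_j)_{j\ge1}$ be dense in the unit circle, let $\varepsilon_j=e^{-20j^2}$, and put
$$A=\bigcup_j\overline\IB\big((1-\varepsilon_j)\zeta_j,\,\varepsilon_j/2\big).$$
This set is closed in $\IB^2$. It is uniformly perfect: at a point of the $j$th disk, use that disk for scales up to $10\varepsilon_j$, and use the inclusion $\partial\IB^2\subset\overline A$ for larger scales.

Choose $\zeta\in\partial\IB^2$ with $|\zeta-\zeta_j|\ge\sqrt{\varepsilon_j}$ for all $j$. Let $a\in A$ with $|a-\zeta|\le r$. Every curve counted by $W_A(a,r,R)$ starts at a point $w$ of some disk $\IB(\zeta_j,2\varepsilon_j)$. Since $|a-w|\ge|\zeta-w|/2\ge\sqrt{\varepsilon_j}/4$, the curve leaves $\IB(\zeta_j,\sqrt{\varepsilon_j}/40)$. Therefore
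$$W_A(a,r,R)\le\sum_j\frac{2\pi}{10j^2-\log80}<\infty.$$
Fix $y\in A$, let $x\in A$ tend to $\zeta$, and take $a\in A$ with $|a-\zeta|\le|x-\zeta|/3$. Then $R/r\to\infty$ while $W_A(a,r,R)$ stays bounded, so $A$ is not thick. Hence statements (2) and (3) of Theorem \ref{thm3}(II) fail for this uniformly perfect set.
\end{exam}

\end{document}
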